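\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}

\begin{document}

\title[The optimal rate on perforated domains]
{A short proof of the optimal homogenization rate for state-constraint
Hamilton--Jacobi equations on perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brouwer's fixed point theorem; cell problems; convex Hamilton--Jacobi
equations; optimal convergence rate; perforated domains; periodic homogenization;
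state constraints}
\subjclass[2020]{35B27, 35B40, 35F21, 49L25}

\begin{abstract}
We give a short proof of the theorem of Han, Jing, Mitake, and Tran that convex
state-constraint Hamilton--Jacobi equations on periodic perforated domains homogenize
at the rate $O(\ep)$.
The proof rests on the comparison principle, the cell problem, and Brouwer's fixed
point theorem.
It requires no curve cutting lemma, no surgery on optimal paths, and no prior knowledge
that homogenization occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a nonempty connected open set with $C^1$ boundary such that
$\Om+\Z^n=\Om$, and put $\Om_\ep=\ep\Om$ for $\ep>0$.
Given a Hamiltonian $H$ and initial data $g$, we denote by $u^\ep$ the viscosity
solution of the state-constraint problem
\begin{equation}\label{eq:eps}
\begin{cases}
u^\ep_t+H\left(\frac{x}{\ep},Du^\ep\right)\le 0 &\text{in } \Om_\ep\times(0,\infty),\\
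u^\ep_t+H\left(\frac{x}{\ep},Du^\ep\right)\ge 0 &\text{on } \ol\Om_\ep\times(0,\infty),\\
u^\ep(\cdot,0)=g &\text{on } \ol\Om_\ep.
\end{cases}
\end{equation}
The homogenized problem is posed in the whole space:
\begin{equation}\label{eq:limit}
\begin{cases}
u_t+\ol H(Du)=0 &\text{in } \R^n\times(0,\infty),\\
u(\cdot,0)=g &\text{on } \R^n.
\end{cases}
\end{equation}
For $p\in\R^n$, the number $\ol H(p)$ is characterized by the existence of a
$\Z^n$-periodic viscosity solution $v_p$, called a corrector, of the cell problem
\begin{equation}\label{eq:cell}
\begin{cases}
H(y,p+Dv_p)\le \ol H(p) &\text{in } \Om,\\
H(y,p+Dv_p)\ge \ol H(p) &\text{on } \ol\Om.
\end{cases}
\end{equation}
Han, Jing, Mitake, and Tran \cite[Theorem 1.1]{HJMT} proved that $|u^\ep-u|\le C\ep$
when $H$ is convex.
Our aim is to derive this estimate directly from \eqref{eq:cell}.

\subsection{Relevant Literature}
Homogenization on perforated domains, without a rate, goes back to \cite{HI,Al}.
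In the whole space, the rate $O(\ep^{1/3})$ for coercive Hamiltonians is due to
\cite{CDI}.
For convex Hamiltonians, Mitake, Tran, and Yu \cite{MTY} obtained the lower bound
$u^\ep\ge u-C\ep$ from the correctors, obtained the upper bound in special cases, and
showed by an example that $O(\ep)$ cannot be improved.
Cooperman \cite{Co} reached this rate up to a logarithm.
Tran and Yu \cite{TY} removed the logarithm by means of Burago's curve cutting lemma
\cite{Bu}, a consequence of the Borsuk--Ulam theorem.

The proof in \cite{HJMT} follows the scheme of \cite{TY}.
The minimal action is extended across the holes and is shown to be almost subadditive
and almost superadditive.
For this, optimal paths are cut, translated, sped up, and reconnected inside $\ol\Om$.
The resulting inequalities are iterated over dyadic scales, and the limit is identified
through the qualitative homogenization theorem.
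The Neumann and Dirichlet problems were later treated along related lines in
\cite{MN,HT}.
Every earlier proof known to us of the rate $O(\ep)$ for general convex $H$ in arbitrary
dimension, with or without holes, passes through Burago's lemma.

\subsection{Settings}
Our hypotheses are those of \cite{HJMT}.
\begin{itemize}
\item[(A1)] $H\in C(\R^n\times\R^n)$ is $\Z^n$-periodic in its first variable.
\item[(A2)] $H(y,p)\to+\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(A3)] $H(y,\cdot)$ is convex for every $y\in\R^n$.
\item[(A4)] $g$ is bounded and Lipschitz on $\R^n$. We write
$K=\|Dg\|_{L^\infty(\R^n)}$.
\end{itemize}
As in \cite{HJMT}, we take for granted the classical theory that gives meaning to the
problem.
Namely, \eqref{eq:eps} has a unique solution, which is Lipschitz, and for each $p$ there
is exactly one constant $\ol H(p)$ for which \eqref{eq:cell} has a continuous periodic
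solution (see \cite{So,CDL,HI,Mi}).
We also use the Hopf--Lax formula \cite{BE}: if $\ol H:\R^n\to\R$ is convex and $g$ is
Lipschitz, then the viscosity solution of \eqref{eq:limit} is
\begin{equation}\label{eq:HL}
u(x,t)=\inf_{y\in\R^n}\,\sup_{p\in\R^n}\left\{g(y)+p\cdot(x-y)-t\ol H(p)\right\}
\qquad\text{for } t>0.
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A4)}, and let $u^\ep$ and $u$ solve \eqref{eq:eps} and
\eqref{eq:limit}.
There is a constant $C$, depending only on $n$, $\Om$, $H$, and
$\|Dg\|_{L^\infty(\R^n)}$, such that
\[
\|u^\ep-u\|_{L^\infty(\ol\Om_\ep\times[0,\infty))}\le C\ep
\qquad\text{for all }\ep>0.
\]
\end{thm}

The difficulty lies in the upper bound for $u^\ep$.
Take $\ep=1$.
Each corrector has a backward characteristic, along which $u^1$ grows at most like
$p\cdot x-t\ol H(p)$, up to a bounded error.
However, we do not know where this curve ends, and it need not depend continuously
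on $p$.
We therefore choose characteristics only for the points of a fine grid in momentum
space.
For a general $p$, we follow those of the $2^n$ surrounding grid points one after
another, dividing the available time among them by a partition of unity.
The error stays bounded, however fine the grid is, and the endpoint is now a continuous
function of $p$.
Brouwer's theorem then selects the right $p$.

The closest precedent is \cite[Section 2]{MTY}.
The idea of our lower bound comes from there, as does the use of backward
characteristics for the upper bound.
That paper also suggests combining several characteristics with the same $p$, and does
so for Hedlund's example.
Constructing characteristics from maximal subsolutions is a familiar device of weak KAM
theory (see \cite{FS}).
Interpolating over a fine grid before applying Brouwer's theorem is how Kakutani
\cite{Ka} proved his fixed point theorem, and our fixed point step is a case of the
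Hartman--Stampacchia lemma \cite{HS}.
What appears to be new is the interpolation through travel times, which brings these
tools to bear on the rate.
We do not revisit the results of \cite{HJMT} on dilute holes and domain defects.

\subsection*{Notations}
We write $B_r=\{p\in\R^n:|p|\le r\}$, $Q=\ol\Om\times[0,\infty)$, and
$a_+=\max\{a,0\}$.
The letter $C$ stands for constants that depend only on $n,\Om,H,K$ and may change from
line to line.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} collects standard facts.
The characteristics are constructed in Section \ref{sec:char}, and Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}.
For completeness, Appendix \ref{appendix} proves the comparison principle and two other
classical facts in the form used here.

\section{Preliminaries}\label{sec:prelim}

The functions $\ep^{-1}u^\ep(\ep x,\ep t)$ and $\ep^{-1}u(\ep x,\ep t)$ solve
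\eqref{eq:eps} with $\ep=1$ and \eqref{eq:limit}, respectively, for the initial data
$\ep^{-1}g(\ep x)$.
These data again have Lipschitz constant $K$.
Hence it suffices to prove that
\begin{equation}\label{eq:goal}
|u^1-u|\le C\qquad\text{on } Q.
\end{equation}

\begin{defn}
A Lipschitz function $\varphi$ on $Q$ is a \emph{subsolution} if
$\varphi_t+H(x,D\varphi)\le0$ a.e.\ in $\Om\times(0,\infty)$.
It is a \emph{supersolution} if $\varphi_t+H(x,D\varphi)\ge0$ on
$\ol\Om\times(0,\infty)$ in the viscosity sense.
\end{defn}

In particular, $u^1$ is both a subsolution and a supersolution.

\begin{lem}\label{lem:standard}
The following statements hold.
\begin{itemize}
\item[(a)] There is $\kappa=\kappa(\Om)$ with the following property. If
$f\in C(\ol\Om)$ is locally Lipschitz in $\Om$ and $|Df|\le R$ a.e., then $f$ is
$\kappa R$-Lipschitz on $\ol\Om$.
\item[(b)] The supremum and the infimum of a family of $M$-Lipschitz subsolutions are
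$M$-Lipschitz subsolutions, provided they are finite at some point.
\item[(c)] If $\varphi$ is a subsolution, $\psi$ is a supersolution, and
$\varphi(\cdot,0)\le\psi(\cdot,0)$, then $\varphi\le\psi$ on $Q$.
\end{itemize}
\end{lem}

Fix $A>0$ such that $H\ge-A$ everywhere and $H\le A$ on $\R^n\times B_{K+2}$.
Fix $R$ such that $H(y,p)\le A$ implies $|p|\le R$.
Set
\[
M=A+\kappa R,\qquad \cS=\{\text{$M$-Lipschitz subsolutions}\}.
\]
If $\varphi\in\cS$, then $\varphi(\cdot+k,\cdot+r)+c\in\cS$ for all $k\in\Z^n$,
$r\ge0$, and $c\in\R$.
For each $p\in\R^n$, choose any corrector $v_p$ with $\min v_p=0$, and let
\[
V_p(x,t)=p\cdot x+v_p(x)-t\ol H(p)\qquad\text{for }(x,t)\in Q.
\]

\begin{lem}\label{lem:bounds}
The function $\ol H$ is convex, and $u^1\in\cS$.
For $p\in B_{K+2}$, the function $V_p$ is a supersolution that belongs to $\cS$, and
\begin{equation}\label{eq:bounds}
|\ol H(p)|\le A,\qquad 0\le v_p\le C.
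\end{equation}
\end{lem}

\begin{proof}
For any $p$, coercivity makes $v_p$ locally Lipschitz in $\Om$, with
$H(y,p+Dv_p)\le\ol H(p)$ a.e.
Thus $\ol H(p)\ge-A$, and by Lemma \ref{lem:standard}(a), $V_p$ is Lipschitz.
It is therefore a subsolution and a supersolution.
For $\theta\in[0,1]$, the function $\theta V_p+(1-\theta)V_q$ is a subsolution, and at
$t=0$ it differs from $V_{\theta p+(1-\theta)q}$ by a bounded function.
Comparing the two and letting $t\to\infty$, we see that $\ol H$ is convex.

If $p\in B_{K+2}$, comparing the subsolution $p\cdot x-At$ with $V_p$ gives
$\ol H(p)\le A$.
Then $|DV_p|\le R$, so $V_p\in\cS$, and the bound on $v_p$ follows by periodicity.

Finally, $g-At$ is a subsolution and $g+At$ is a supersolution, so $|u^1-g|\le At$.
Comparing $u^1$ with its translates in time gives $|u^1_t|\le A$.
Hence $|Du^1|\le R$ a.e., and $u^1\in\cS$.
\end{proof}

We next check that only momenta in $B_K$ matter in \eqref{eq:HL}.
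We say that $\eta\in\R^n$ is \emph{normal} to $B_K$ at $p\in B_K$ if
$\eta\cdot(p'-p)\le0$ for all $p'\in B_K$.
In that case $p\cdot\eta=K|\eta|$, and therefore
\begin{equation}\label{eq:normal}
g(y+\eta)\le g(y)+p\cdot\eta\qquad\text{for all }y\in\R^n.
\end{equation}

\begin{lem}\label{lem:HL}
For $x,y\in\R^n$ and $t>0$,
\[
u(x,t)\le \max_{p\in B_K}\left\{g(y)+p\cdot(x-y)-t\ol H(p)\right\}.
\]
\end{lem}

\begin{proof}
Let $p$ attain the maximum.
The optimality condition for this concave problem provides $b\in\partial\ol H(p)$ such
that $\eta=x-y-tb$ is normal to $B_K$ at $p$.
Using the point $y+\eta=x-tb$ in \eqref{eq:HL}, and then \eqref{eq:normal}, we get
\[
u(x,t)\le g(y+\eta)+t\left(p\cdot b-\ol H(p)\right)
\le g(y)+p\cdot(x-y)-t\ol H(p).\qedhere
\]
\end{proof}

\section{Backward characteristics of the correctors}\label{sec:char}

The first lemma produces one step of a characteristic.

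\begin{lem}\label{lem:step}
For $p\in B_{K+1}$ and $x\in\ol\Om$, there is $y\in\ol\Om$ with $|x-y|\le C$ such that
\[
\varphi(x,1)-\varphi(y,0)\le V_p(x,1)-V_p(y,0)\qquad\text{for all }\varphi\in\cS.
\]
\end{lem}

\begin{proof}
For $y\in\ol\Om$ and $(z,t)\in Q$, define
\[
S_y(z,t)=\sup_{\varphi\in\cS}\{\varphi(z,t)-\varphi(y,0)\},\qquad
W(z,t)=\inf_{y\in\ol\Om}\{V_p(y,0)+S_y(z,t)\}.
\]
We have $S_y(y,0)=0$, and $W\ge V_p$ because $V_p\in\cS$.
By Lemma \ref{lem:standard}(b), $S_y$ and $W$ belong to $\cS$.
The choice $y=z$ gives $W(z,0)\le V_p(z,0)$, so $W=V_p$ by comparison.

For $y\ne x$, take $\varphi=V_q$ with $q=p+\frac{x-y}{|x-y|}\in B_{K+2}$.
By \eqref{eq:bounds},
\[
V_p(y,0)+S_y(x,1)\ge V_p(y,0)+V_q(x,1)-V_q(y,0)\ge V_p(x,1)+|x-y|-C.
\]
The left side is continuous in $y$, and its infimum is $W(x,1)=V_p(x,1)$.
The infimum is thus attained at some $y$ with $|x-y|\le C$.
For this $y$ we have $S_y(x,1)=V_p(x,1)-V_p(y,0)$, which is the assertion.
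\end{proof}

Let $w$ be any $M$-Lipschitz extension of $u^1$ to $\R^n\times[0,\infty)$.
Every point of $\R^n$ lies within $\sqrt n$ of $\ol\Om$, so
\begin{equation}\label{eq:initial}
w(\cdot,0)\le g+C\qquad\text{on }\R^n.
\end{equation}
The next estimate holds at all points, including those in the holes.
This is why we never have to connect two characteristics inside $\ol\Om$.

\begin{lem}\label{lem:char}
For $p\in B_{K+1}$, there is a $C$-Lipschitz curve $\xi_p:[0,\infty)\to\R^n$ with
$\xi_p(0)=0$ such that, for all $x\in\R^n$ and $s,\tau\ge0$,
\begin{equation}\label{eq:char}
w(x,s+\tau)-w(x-\xi_p(\tau),s)\le p\cdot\xi_p(\tau)-\tau\ol H(p)+C.
\end{equation}
\end{lem}

\begin{proof}
Fix $y_0\in\ol\Om$, and let $y_{j+1}$ be the point given by Lemma \ref{lem:step} for
$x=y_j$.
Set $\xi_p(j)=y_0-y_j$ for $j=0,1,2,\dots$, and let $\xi_p$ be affine on each interval
$[j,j+1]$.
This curve is $C$-Lipschitz.
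For $k\in\Z^n$ and $r\ge0$, the choice $\varphi=u^1(\cdot+k,\cdot+r)$ gives
\[
w(y_j+k,r+1)-w(y_{j+1}+k,r)\le p\cdot(y_j-y_{j+1})-\ol H(p)+v_p(y_j)-v_p(y_{j+1}).
\]
Given an integer $N\ge0$, take $r=s+N-1-j$ and sum over $0\le j<N$.
Both sides telescope, and by \eqref{eq:bounds} we obtain \eqref{eq:char} for
$x=y_0+k$ and $\tau=N$.
Every pair $(x,\tau)$ is within $\sqrt n+1$ of such a pair, and both sides of
\eqref{eq:char} are $C$-Lipschitz in $(x,\tau)$.
The general case follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove \eqref{eq:goal}.
Since $u^1=u$ at $t=0$, only positive times need to be considered.

\begin{proof}[Proof of the lower bound]
On $Q$, define
\[
\Phi(x,t)=\inf_{y\in\ol\Om}\,\sup_{p\in B_K}\left\{g(y)+V_p(x,t)-V_p(y,0)\right\}.
\]
By \eqref{eq:bounds} and Lemma \ref{lem:HL}, $\Phi\ge u-C$ for $t>0$.
By Lemma \ref{lem:standard}(b), $\Phi$ is a subsolution, and the choice $y=x$ shows
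that $\Phi(x,0)\le g(x)$.
Hence $u^1\ge\Phi\ge u-C$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $x\in\ol\Om$, $y\in\R^n$, and $t>0$.
Let $\delta=\frac{1}{\sqrt n(1+t)}$, and consider the hat functions
\[
\lam_q(p)=\prod_{i=1}^n\left(1-\frac{|p_i-q_i|}{\delta}\right)_+,
\qquad q\in\delta\Z^n.
\]
They satisfy $\sum_q\lam_q(p)=1$ and $\sum_q\lam_q(p)\,q=p$.
For each $p$, at most $2^n$ of the numbers $\lam_q(p)$ are nonzero, and the
corresponding $q$ satisfy $|q-p|\le\frac1{1+t}$.
For $p\in B_K$, define
\[
\tau_q=t\lam_q(p),\qquad X(p)=\sum_{q\in\delta\Z^n\cap B_{K+1}}\xi_q(\tau_q).
\]
The sum is finite, so $X:B_K\to\R^n$ is continuous.

The times $\tau_q$ add up to $t$.
Starting from $(x,t)$, apply \eqref{eq:char} successively, once for each $q$ with
$\tau_q>0$, using the curve $\xi_q$ and the time $\tau_q$.
After at most $2^n$ steps we arrive at $(x-X(p),0)$, and so
\[
u^1(x,t)\le w(x-X(p),0)
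+\sum_{q:\,\tau_q>0}\left(q\cdot\xi_q(\tau_q)-\tau_q\ol H(q)\right)+2^nC.
\]
Since $|\xi_q(\tau_q)|\le C\tau_q$, replacing $q\cdot\xi_q(\tau_q)$ by
$p\cdot\xi_q(\tau_q)$ changes the sum by at most $\frac{Ct}{1+t}$.
By convexity, $\sum_q\tau_q\ol H(q)\ge t\ol H(p)$.
Together with \eqref{eq:initial}, this yields
\begin{equation}\label{eq:key}
u^1(x,t)\le g(x-X(p))+p\cdot X(p)-t\ol H(p)+C\qquad\text{for all }p\in B_K.
\end{equation}

Let $\Pi:\R^n\to B_K$ be the nearest point projection.
By Brouwer's theorem, the continuous map
\[
B_K\ni p\longmapsto\Pi\big(p+x-y-X(p)\big)\in B_K
\]
has a fixed point $p$.
This means that $\eta=x-y-X(p)$ is normal to $B_K$ at $p$.
As $x-X(p)=y+\eta$, inequalities \eqref{eq:key} and \eqref{eq:normal} give
\[
u^1(x,t)\le g(y)+p\cdot(x-y)-t\ol H(p)+C.
\]
The constant is independent of $x$, $y$, and $t$.
Bounding the right side by its supremum over $p\in\R^n$ and then taking the infimum over
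$y$, we conclude from \eqref{eq:HL} that $u^1(x,t)\le u(x,t)+C$.
\end{proof}

\begin{rem}
The constant in Theorem \ref{thm:main} depends on $\Om$ only through $\kappa$, and on
$H$ only through $A$ and $R$.
Once the solutions of \eqref{eq:eps} and \eqref{eq:cell} are given, the proof uses
neither the boundedness of $g$ nor more than Lipschitz regularity of $\partial\Om$.
The case $\Om=\R^n$ is allowed, so we also recover \cite[Theorem 1.1]{TY}.
\end{rem}

\appendix

\section{Proof of some auxiliary results}\label{appendix}

The three parts of Lemma \ref{lem:standard} are well known.
For (a), see \cite[Lemma 2.6]{HI}.
The inward shift in the proof of (c) is Soner's idea \cite{So}.

\begin{proof}[Proof of Lemma \ref{lem:standard}(a)]
For $x,y\in\Om$, let $d(x,y)$ be the infimum of the lengths of paths in $\Om$ from $x$
to $y$.
It is finite because $\Om$ is connected.
Since $|f(x)-f(y)|\le R\,d(x,y)$, it suffices to show that $d(x,y)\le\kappa|x-y|$.

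Near each boundary point, $\Om$ is the region above a Lipschitz graph.
By compactness of $\ol\Om/\Z^n$, there are $r,\kappa_0>0$ such that
$d(x,y)\le\kappa_0|x-y|$ whenever $|x-y|<r$.
A bounded subset of $\Om$ is a finite union of sets of diameter less than $r$, so $d$ is
bounded on it.
By periodicity, there is $d_0$ such that $d(x,y)\le d_0$ whenever
$|x-y|\le2\sqrt n+1$.
For arbitrary $x,y\in\Om$, divide the segment between them into at most $|x-y|+1$ pieces
of length at most $1$, and replace each division point by a point of $\Om$ within
distance $\sqrt n$.
This gives $d(x,y)\le d_0(|x-y|+1)$.
We may thus take $\kappa=\max\{\kappa_0,\,d_0(1+1/r)\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:standard}(b)]
At almost every point, the gradient of the maximum or minimum of two Lipschitz functions
is the gradient of one of them.
This settles the case of finite families.
By separability, the supremum or infimum of a general family is $M$-Lipschitz and is a
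locally uniform limit of finite maxima or minima.
Their gradients converge weakly in $L^2_{\rm loc}$, and the differential inequality
passes to the limit by (A3) and Mazur's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:standard}(c)]
Suppose that $\varphi>\psi$ somewhere, and write $\langle x\rangle=(1+|x|^2)^{1/2}$.
Note that $\varphi-\psi$ is bounded above by a multiple of $t$.
Hence there is $\sigma>0$ such that, for all small $\alpha\in(0,1)$, the function
\[
\varphi-\psi-\sigma(t+t^2)-\alpha\langle x\rangle
\]
attains a positive maximum over $Q$ at some point $(x_0,t_0)$, and necessarily $t_0>0$.
Since $\Om$ is locally the region above a Lipschitz graph, there is $\nu\in\R^n$ such
that $x+h\nu+B_h\subset\Om$ for all $x\in\ol\Om$ near $x_0$ and all small $h>0$.

Extend $\varphi$ to an $L$-Lipschitz function on $\R^{n+1}$, and let $\omega$ be a
continuous modulus of continuity of $H$ on $\R^n\times B_{L+2}$.
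Let $\rho_h$ be a standard mollifier on $\R^{n+1}$ supported in the ball of radius $h$,
and put $\varphi^h(x,t)=(\varphi*\rho_h)(x+h\nu,t)$.
Then $\varphi^h\to\varphi$ uniformly as $h\to0$, and $|D\varphi^h|\le L$.
By Jensen's inequality,
\[
\varphi^h_t+H(x,D\varphi^h)\le\omega\big((|\nu|+1)h\big)
\]
in a neighborhood of $(x_0,t_0)$ in $Q$ that does not depend on $h$.
Define
\[
\theta^h=\varphi^h-\sigma(t+t^2)-\alpha\langle x\rangle-|x-x_0|^2-|t-t_0|^2.
\]
For small $h$, the function $\psi-\theta^h$ has a local minimum relative to $Q$ at a
point $(x_h,t_h)$, and $(x_h,t_h)\to(x_0,t_0)$.
At this point, the supersolution property of $\psi$ gives
\[
0\le\theta^h_t+H(x_h,D\theta^h)\le-\sigma+\omega(\alpha)+o(1)\qquad\text{as }h\to0.
\]
Thus $\sigma\le\omega(\alpha)$, which is false for small $\alpha$.
\end{proof}

\end{document}
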